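\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\yb}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Unimodal and nonunimodal Gorenstein toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Hibi conjectured that the $h$-vector of a Gorenstein toric ring of a lattice polytope is unimodal, and verified this for certain normal edge polytopes. We prove the conjecture for the edge polytopes of all finite graphs, normal or not. We also show that it is false in general, even for simplicial $(0,1)$-polytopes.
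\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $K$. Given a lattice polytope $\PP$, its \emph{toric ring} $K[\PP]$ is the $K$-algebra generated by the Laurent monomials $x^at$, where $a$ runs over the vertices of $\PP$. Give these generators degree one and write the Hilbert series as $(h_0+h_1t+\cdots+h_st^s)/(1-t)^d$, with $d=\dim K[\PP]$ and $h_s\ne0$. The sequence $(h_0,\dots,h_s)$ is the \emph{$h$-vector} of $K[\PP]$. It is symmetric when $K[\PP]$ is Gorenstein.

Ohsugi and Hibi \cite{OH06} conjectured that it is then also unimodal. Using the special simplices of Athanasiadis \cite{Ath}, they proved this for three families \cite[Corollary 3.2]{OH06}:
\begin{itemize}
\item compressed edge polytopes of connected graphs $G$ with the odd cycle condition such that no $G-v$ has a bipartite component;
\item edge polytopes of $2$-connected bipartite graphs;
\item stable polytopes of perfect graphs.
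\end{itemize}

All these rings are normal, and the normal case has since been settled. Bruns and R\"omer \cite{BR} treated polytopes with a regular unimodular triangulation. That hypothesis was removed by Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS,APP}, and their method extends to $F$-pure Gorenstein rings of characteristic two \cite{AKOPP}. A nonnormal edge ring is never $F$-pure in characteristic two, because it contains the square of every element of its normalization.

In the negative direction, Ferroni \cite{Fer} found normal polytopes with nonunimodal $h$-vectors; they are not Gorenstein. Hibi and Miyashita \cite{HM2} found Gorenstein domains with nonunimodal $h$-vectors, one of which is the ring of a projective monomial curve. Its $35$ generators are collinear, so it is not of the form $K[\PP]$.

We prove two theorems. Theorem \ref{edge} says that for \emph{every} finite graph whose edge ring is Gorenstein, the $h$-vector is that of a simplicial polytope. This holds although a special simplex need not exist (Example \ref{ten}). Theorem \ref{counter} disproves the conjecture of \cite{OH06}: over any field, the $h$-vector of the Gorenstein toric ring of a $(0,1)$-polytope can have arbitrarily many peaks. Thus, for rings generated by squarefree monomials of degree $k$, the conjecture is true for $k=2$ and false for all large $k$. We do not determine the first $k$ at which it fails, nor do we settle it for stable polytopes of imperfect graphs.

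\section{Cones arising from finite graphs}

Graphs have no loops and no multiple edges. For a set $X$ of vertices let $\rho(X)$ be its indicator vector, and for a vector $b$ put $b(X)=\sum_{v\in X}b_v$. We identify an edge $e$ with $\rho(e)$. The \emph{edge polytope} $\PP_G$ is the convex hull of the edges of $G$, and $K[\PP_G]$ is the \emph{edge ring}.

In Sections 1 and 2, $G$ is a connected nonbipartite graph on a set $V$ of $d$ vertices. Let $S$, $\Lambda$ and $\CC$ be the monoid, the group and the real cone generated by the edges. Then $\Lambda=\{b\in\ZZ^V:b(V)\text{ is even}\}$ and $K[\PP_G]\cong K[S]$, where $x^b$ has degree $b(V)/2$. Put $\bar S=\Lambda\cap\CC$. The elements of $\bar S\setminus S$ are called \emph{holes}.

A \emph{signing} is a map $\eps\colon V\to\{-1,0,1\}$ such that every neighbor of a vertex of sign $-1$ has sign $1$. We view it as a linear form, which is nonnegative on $\CC$. We write $\eps_X$ for the map equal to $\eps$ on $X$ and to zero elsewhere. The \emph{zero components} of $\eps$ are the components of $G-\supp\eps$.

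A signing is \emph{connected} if its support is nonempty and is connected by the edges whose ends have opposite signs. A \emph{facet signing} is a connected signing with no bipartite zero component. Its number of zero components is denoted by $k(\eps)$, and it is \emph{full} if $k(\eps)=0$.

\begin{Theorem}[{\cite[Theorems 1.7 and 2.2]{OH98}}; see also \cite{SVV}]\label{known}
\textup{(a)} The facets of $\CC$ are exactly the faces defined by the facet signings.

\textup{(b)} Every element of $\bar S$ is the sum of an element of $S$ and some vectors $\rho(Z)$, where the $Z$ are odd cycles.
\end{Theorem}

A connected signing which has a zero can be enlarged: give the sign $-1$ to a zero adjacent to the support, and the sign $1$ to its unsigned neighbors. Starting from one vertex of sign $-1$ and its neighbors, we see that \emph{every vertex has sign $-1$ in some full facet signing}. Applying this to a neighbor shows that the same holds for the sign $1$.

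For a facet signing $\eps$, let $S_\eps$ be the sum of $S$ and the group generated by the edges $e$ with $\eps(e)=0$.

\begin{Lemma}\label{local}
If $C_1,\dots,C_k$ are the zero components of a facet signing $\eps$, then
\[
S_\eps=\{b\in\Lambda:\eps(b)\ge\#\{i:b(C_i)\text{ is odd}\}\}.
\]
The two sides of this inequality always have the same parity.
\end{Lemma}

\begin{proof}
The edges with $\eps(e)=0$ form a graph whose components are the $C_i$ and a bipartite graph on $\supp\eps$. Hence they generate the kernel of the map $\Lambda\to\ZZ\times(\ZZ/2)^k$ given by $b\mapsto(\eps(b),b(C_1),\dots,b(C_k))$. Any other edge is sent to $(2,0)$ or to $(1,u_i)$, where $u_i$ is the $i$th unit vector. Every $(1,u_i)$ occurs since $G$ is connected, and $(2,0)$ occurs if $k=0$. This gives the formula. The parity statement holds because $b(V)$ is even.
\end{proof}

\section{Gorenstein edge rings}

Throughout this section $K[S]$ is Gorenstein. We use the following facts from \cite{GW,TH}. Since $K[S]$ is Cohen--Macaulay, we have $S=\bigcap_\eps S_\eps$, and the canonical module has the monomial basis
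\[
\{b\in\Lambda:-b\notin S_\eps\text{ for every facet signing }\eps\}.
\]
Since $K[S]$ is Gorenstein, this set equals $w+S$ for some $w\in\Lambda$. Call $X\subset V$ \emph{$w$-odd} if $w(X)$ is odd.

\begin{Lemma}\label{value}
Every facet signing $\eps$ satisfies $\eps(w)=2-k(\eps)$, and all its zero components are $w$-odd.
\end{Lemma}

\begin{proof}
Let $p$ be the number of $w$-odd zero components. As $-w\notin S_\eps$, Lemma \ref{local} gives $-\eps(w)\le p-2$.

Let $e$ be an edge with $\eps(e)>0$, and let $f$ be a large multiple of the sum of the edges on which $\eps$ vanishes. If $e-w\notin S_\eps$, then $e-w-f$ lies in no $S_{\eps'}$. This gives $f-e\in S$, which is impossible since $\eps(f-e)<0$. Thus $e-w\in S_\eps$.

If $k(\eps)=0$, this says $2-\eps(w)\ge0$, and we are done. Otherwise take $e$ joining $\supp\eps$ to a zero component $C$. We get $1-\eps(w)\ge p-1$ if $C$ is $w$-odd, and $1-\eps(w)\ge p+1$ if it is not. Only the first case is possible, and then $\eps(w)=2-p$.
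\end{proof}

\begin{Lemma}\label{extend}
Let $\eps$ be a connected signing.

\textup{(a)} There is a facet signing which agrees with $\eps$ on $\supp\eps$ and whose zero components are the nonbipartite zero components of $\eps$.

\textup{(b)} At least $2-\eps(w)$ zero components of $\eps$ are $w$-odd.
\end{Lemma}

\begin{proof}
For each bipartite zero component $B$, choose a proper coloring $\chi_B\colon B\to\{\pm1\}$ which equals $-1$ at some vertex adjacent to $\supp\eps$. Then $\eps+\sum_B\chi_B$ is as required in (a). By Lemma \ref{value}, part (b) follows once we show that $\chi_B(w)\le0$ for each $B$.

If some vertex of color $1$ is also adjacent to $\supp\eps$, then $-\chi_B$ is an equally good choice. The two facet signings have the same value at $w$, so $\chi_B(w)=0$.

Otherwise $-\chi_B$ is itself a connected signing, and $G-B$ is connected. If $G-B$ is nonbipartite, then $-\chi_B(w)=1$ by Lemma \ref{value}. If $G-B$ has a proper coloring $\chi$, then both color classes have neighbors in $B$, because $G$ is nonbipartite. Hence both $-\chi_B\pm\chi$ are full facet signings, and $-\chi_B(w)=2$.
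\end{proof}

\begin{Lemma}\label{cone}
The vector $w$ belongs to $\CC$. Hence $k(\eps)\le2$ for every facet signing $\eps$.
\end{Lemma}

\begin{proof}
Let $o(X)$ be the number of $w$-odd components of $G-X$. If $X$ is the disjoint union of connected sets $X_1,\dots,X_l$, then
\begin{equation}\label{super}
o(X)-2\ge\sum_{i=1}^l\bigl(o(X_i)-2\bigr).
\end{equation}
Indeed, let $l\ge2$. Contract each $X_i$ to a point and take a minimal tree through these points. If $X_1$ is a leaf, then $X'=X\setminus X_1$ lies in one component of $G-X_1$. Also $X_1$ lies in one component of $G-X'$. All other components of these two graphs are distinct components of $G-X$. Thus $o(X)\ge o(X_1)+o(X')-2$, and \eqref{super} follows by induction.

Suppose that the minimum of $\eps(w)$ over all signings is $-m<0$. Choose $\eps$ attaining it with minimal support $X$. It is a sum of connected signings with disjoint supports, so Lemma \ref{extend}(b) and \eqref{super} give $o(X)\ge m+2$. Choose a vertex $u$ with $\eps(u)=1$ and a full facet signing $\eta$ with $\eta(u)=-1$.

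For each zero component $C$ of $\eps$, the map $\eps+\eta_C$ is a signing. Hence $\eta_C(w)\ge0$, and by parity $\eta_C(w)\ge1$ if $C$ is $w$-odd. Moreover, $(\eps+\eta_X)/2$ is a signing with smaller support than $\eps$, so $\eta_X(w)>-m$. Altogether $\eta(w)>-m+(m+2)=2$, contrary to Lemma \ref{value}.
\end{proof}

Call a facet signing \emph{splitting} if $k(\eps)=2$. By Lemmas \ref{local} and \ref{cone}, an element $b\in\bar S$ is a hole if and only if, for some splitting $\eps$, we have $\eps(b)=0$ and $b$ has odd sum on both zero components.

\begin{Theorem}\label{structure}
Suppose that $K[S]$ is Gorenstein and not normal. Then there are vertices $y_1,y_2$ with the following properties.

\textup{(a)} The zero components of each splitting facet signing can be labeled $C_1\ni y_1$ and $C_2\ni y_2$, and every odd cycle in $C_i$ contains $y_i$ or a neighbor of $y_i$.

\textup{(b)} Every facet signing $\eta$ with $\eta(y_1)=\eta(y_2)=1$ is full.
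\end{Theorem}

\begin{proof}
Let $G_0$ be the spanning subgraph formed by the edges in the smallest face of $\CC$ containing $w$. Then $w=\sum_{e\in G_0}\lambda_ee$ with all $\lambda_e>0$. There is also a map $\varphi\colon V\to\RR$ with $\varphi(e)=0$ for $e\in G_0$ and $\varphi(e)>0$ for all other edges. Call the bipartite components of $G_0$, including isolated vertices, \emph{cells}. No cell is $w$-odd.

For a component $H$ of $G_0$ and a signing $\eta$, the number $\eta_H(w)$ is the sum of $\lambda_e\eta(e)$ over the edges $e$ of $H$. It is therefore a nonnegative integer. It vanishes exactly when $\eta_H=0$, or $H$ is a cell and $\eta_H$ is a proper $\pm1$ coloring of $H$. Call $\eta$ \emph{balanced} if $\eta_H(w)=0$ for every cell $H$.

Full facet signings have value $2$ at $w$, so $G_0$ has at most two nonbipartite components. A splitting $\eps$ exists and has value $0$. Hence its zero components are unions of components of $G_0$, and each of them, being $w$-odd, contains a nonbipartite one. So $G_0$ has exactly two nonbipartite components $D_1,D_2$, and the zero components of any splitting facet signing can be labeled $C_1\supset D_1$ and $C_2\supset D_2$. It also follows that full facet signings are balanced.

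Choose $y_i\in D_i$ with a neighbor outside $D_i$. If $\eta(y_1)=\eta(y_2)=1$, then $\eta(w)\ge2$, which proves (b). For (a), call a cell \emph{separating} if every path from $D_1$ to $D_2$ meets it.

\smallskip
\emph{Step 1. Let $\eta\ne0$ be a balanced signing. If $\eta\varphi$ is positive somewhere, or if $\eta$ vanishes on $D_1\cup D_2$, then $\supp\eta$ contains a separating cell.}

The product $\eta\varphi$ is constant on cells and zero on $D_1\cup D_2$. So its maximum over $\supp\eta$ is attained on a cell $H$. If $v\in H$ had sign $-1$ and a neighbor $u\notin H$, then $\eta(u)\varphi(u)=\varphi(u)>-\varphi(v)=\eta(v)\varphi(v)$, a contradiction. Thus $\eta_H$ is a connected signing of value $0$. By Lemma \ref{extend}(b), $G-H$ has two $w$-odd components. Each contains $D_1$ or $D_2$, so $H$ is separating.

\smallskip
\emph{Step 2. Let $H,H'$ be separating cells, possibly equal. No odd cycle lies both in the component of $G-H$ containing $D_2$ and in the component of $G-H'$ containing $D_1$.}

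Suppose that $Z$ is such a cycle. After the components of $G_0$ are contracted, the separating cells become the cut vertices between $D_1$ and $D_2$. List them as $H_1,\dots,H_l$ in order from $D_1$ to $D_2$. Only consecutive ones can be adjacent, and each component of $G-\bigcup H_j$ has its neighbors in one $H_j$ or in two consecutive ones.

Consider a component whose neighbors all lie in $H_1$, or all lie in $H_l$. Either every path from it to $D_2$, or every path from it to $D_1$, meets all the $H_j$. So it does not meet $Z$; in particular $l\ge2$. Assign each remaining component to an index $j<l$ such that its neighbors lie in $H_j\cup H_{j+1}$. Let $V_j$ consist of $H_j\cup H_{j+1}$ and the components assigned to $j$. It is a union of cells. Every edge of $Z$ lies in some $V_j$.

A full facet signing induces one of two colorings on $H_j$ and one of two on $H_{j+1}$. On each cell both colorings occur. Hence there are full facet signings $\eta,\eta'$ which are opposite on $H_j\cup H_{j+1}$. Then $(\eta+\eta')_{V_j}/2$ is a balanced signing which vanishes on $D_1\cup D_2$ and on all separating cells. By Step 1 it is zero. So $\eta(e)=-\eta'(e)$, and hence $\eta(e)=0$, for every edge $e$ in $V_j$.

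Thus each $V_j$ induces a bipartite graph. Consecutive ones meet in a connected cell and the others are disjoint. Their union is therefore bipartite, and cannot contain $Z$.

\smallskip
\emph{Step 3.} Let $\eps$ be splitting, and suppose that an odd cycle $Z\subset C_1$ avoids $y_1$ and its neighbors. The signing which is $-1$ at $y_1$ and $1$ at its neighbors extends, by Lemma \ref{extend}(a), to a facet signing $\eta$ vanishing on $Z$. Now
\[
1\le\eta_{D_1}(w)\le\eta(w)=2-k(\eta)\le1.
\]
Hence $\eta$ is balanced, and its only zero component contains both $Z$ and $D_2$. At a neighbor of $y_1$ outside $D_1$ we have $\eta\varphi>0$. So Step 1 gives separating cells $H\subset\supp\eta$ and $H'\subset\supp\eps$, and these contradict Step 2. The argument for $C_2$ is the same.
\end{proof}

\begin{Corollary}\label{holes}
In the situation of Theorem \ref{structure}, put $\yb=\rho(\{y_1,y_2\})$.

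\textup{(a)} If $b$ is a hole, then $b+\yb\in S$ and $2b+\yb$ is a hole.

\textup{(b)} Let $b\in\Lambda$ and let $e$ be an edge. If $b+e$ and $2b+\yb$ are holes, then so is $b$.

\textup{(c)} For every field $\FF$, the $\FF[S]$-module $\FF[\bar S]/\FF[S]$ is Cohen--Macaulay of dimension $d-1$.
\end{Corollary}

\begin{proof}
Write $b\in\bar S$ as $b_0+\sum_j\rho(Z_j)$ according to Theorem \ref{known}(b), and let $\eps$ be splitting with $\eps(b)=0$. Then $\eps$ vanishes on all the edges involved, so each $Z_j$ lies in $C_1$ or in $C_2$. Thus $b(C_1)$ is congruent modulo $2$ to the number of $Z_j$ which contain $y_1$ or a neighbor of $y_1$. This number does not depend on $\eps$. Consequently:
\begin{itemize}
\item[$(*)$] if $b\in\bar S$ and $\eps$ is \emph{any} splitting facet signing with $\eps(b)=0$, then $b$ is a hole if and only if $b(C_1)$ is odd.
\end{itemize}

(a) Choose a splitting $\eps$ with $\eps(b)=0$. For $i=1,2$ some $Z_j$ lies in $C_i$. It contains $y_i$ or a neighbor of $y_i$, so $\rho(Z_j)+\rho(\{y_i\})$ is a sum of edges. Hence $b+\yb$ and $2b+\yb$ lie in $\bar S$, and $(*)$ applies to both.

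(b) For a facet signing $\eta$ we have $\eta(b)\ge-\eta(\yb)/2\ge-1$. If $\eta(b)=-1$, then $\eta$ is full by Theorem \ref{structure}(b); but then $\eta(b)$ is even. Thus $b\in\bar S$. A splitting $\eps$ which vanishes at $b+e$ vanishes at $b$ and at $e$, and $b(C_1)\equiv(b+e)(C_1)$ modulo $2$. Now use $(*)$.

(c) Let $\mathfrak c\subset\FF[\bar S]$ be the ideal spanned by the $x^b$ such that $\eps(b)>0$ for all splitting $\eps$. By Lemma \ref{value}, and because full facet signings are even on $\Lambda$, the ideal $x^w\mathfrak c$ is spanned by the lattice points in the interior of $\CC$. Hence $\mathfrak c$ is a canonical module of $\FF[\bar S]$ \cite[Theorem 6.3.5]{BH}, and $\FF[\bar S]/\mathfrak c$ is Cohen--Macaulay of dimension $d-1$. By $(*)$ the holes span an $\FF[S]$-submodule of this quotient, complementary to $\FF[S]/\mathfrak c$. So $\FF[\bar S]/\FF[S]$ is a nonzero direct summand of it.
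\end{proof}

\section{Unimodal $h$-vectors}

Let $G$ be connected with $K[S]$ Gorenstein of dimension $d$. We now allow $G$ to be bipartite, in which case $S=\bar S$ by \cite{OH98}. Let $x_1,\dots,x_n$ be the monomials of the edges, and let $\FF$ be the field of rational functions over $\FF_2$ in indeterminates $a_{ij}$, where $1\le i\le d+1$ and $1\le j\le n$. Put
\[
\theta_i=\sum_ja_{ij}x_j,\qquad R=\FF[S],\qquad\bar R=\FF[\bar S],\qquad Q=\bar R/R.
\]
The ring $\bar R$ is Cohen--Macaulay by Hochster's theorem. So is $R$, by Corollary \ref{holes}(c) and the depth lemma. Its $h$-vector is that of $K[S]$ and is symmetric. Hence $R$ is Gorenstein, by Stanley's criterion for Cohen--Macaulay domains \cite[Theorem 4.4]{Sta}.

Differentiation with respect to the $a_{ij}$ in characteristic two is due to Papadakis and Petrotou \cite{PP}; see also \cite{APP,AKOPP}. The next lemma adapts the form which it takes in \cite[Section 3]{HM1}. The new point is that Corollary \ref{holes} lets us use it on $Q$ as well as on $R$.

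\begin{Lemma}\label{diff}
Let $M$ be $R$ or $Q$, of dimension $\delta$. Suppose that the socle of $M/(\theta_1,\dots,\theta_\delta)M$ lies in the single degree $\sigma$. Let $f\in M$ be homogeneous of degree less than $\sigma$, and suppose that its coefficients in the monomial basis are squares. If $\theta_{\delta+1}f\in(\theta_1,\dots,\theta_\delta)M$, then $f\in(\theta_1^2,\dots,\theta_\delta^2)M$.
\end{Lemma}

\begin{proof}
Put $M'=(\theta_1^2,\dots,\theta_\delta^2)M$. Then $\theta_1\cdots\theta_{\delta+1}f\in M'$. The derivations $\partial/\partial a_{ij}$ act on coefficients. They kill $f$ and each $\theta_i^2$, so they preserve $M'$. Applying one of them for each $i$, we find $x_{j_1}\cdots x_{j_{\delta+1}}f\in M'$ for all $j_1,\dots,j_{\delta+1}$.

The generic forms $\theta_1,\dots,\theta_\delta$ are a regular sequence on $M$, so the socle of $M/M'$ lies in degree $\sigma+\delta$. A nonzero element of $M/M'$ of degree less than $\sigma$ therefore has a nonzero product with some $\delta+1$ of the $x_j$. Hence $f\in M'$.
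\end{proof}

\begin{Theorem}\label{edge}
Let $G$ be any finite graph with at least one edge, and let $K$ be any field. If $K[\PP_G]$ is Gorenstein, then its $h$-vector is the $h$-vector of a simplicial polytope. In particular, it is unimodal.
\end{Theorem}

\begin{proof}
The edge ring of $G$ is the tensor product of the edge rings of its components, and these are Gorenstein. The $h$-polynomial of a free sum of simplicial polytopes is the product of their $h$-polynomials. So we may assume that $G$ is connected.

Put $J=(\theta_1,\dots,\theta_d)$ and $A=R/JR$. The socle of $A$ lies in degree $s$. We show that
\begin{equation}\label{lef}
\theta_{d+1}\colon A_j\to A_{j+1}\quad\text{is injective for }2j<s.
\end{equation}
Then $h_0,h_1-h_0,\dots,h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1}$ is the beginning of the Hilbert function of $A/\theta_{d+1}A$. By Billera and Lee \cite{BL}, a symmetric sequence with this property is the $h$-vector of a simplicial polytope.

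Let $\psi\colon\FF\to\FF$ be the square root of an $\FF^2$-linear projection of $\FF$ onto its subfield of squares. Thus $\psi$ is additive, $\psi(a^2a')=a\psi(a')$ and $\psi(1)=1$.

Let $u\in R_j$, where $2j<s$, and suppose that $\theta_{d+1}u\in JR$. Lemma \ref{diff} gives $u^2\in(\theta_1^2,\dots,\theta_d^2)R$. Consider the additive map on $\bar R$ which sends $ax^c$ to $\psi(a)x^{c/2}$ if $c\in2\Lambda$, and to $0$ otherwise. It sends $u^2$ to $u$ and $\theta_i^2\bar R$ into $\theta_i\bar R$. Hence $u\in J\bar R$, which proves \eqref{lef} if $Q=0$.

Let $Q\ne0$ and put $J'=(\theta_1,\dots,\theta_{d-1})$. Since $Q$ is Cohen--Macaulay of dimension $d-1$, the sequence
\[
0\to R/J'R\to\bar R/J'\bar R\to Q/J'Q\to0
\]
is exact. Multiplication by $\theta_d$ is injective on the middle term. The snake lemma therefore gives an isomorphism of $R$-modules
\begin{equation}\label{snake}
\ker(\theta_d\colon Q/J'Q\to Q/J'Q)\ \cong\ \ker(A\to\bar R/J\bar R),
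\end{equation}
which raises degrees by one. In particular, the socle of $Q/J'Q$ lies in degree $s-1$.

Under \eqref{snake}, the class of $u$ corresponds to the class of some $g\in\bar R_{j-1}$. We may take $g$ to be a linear combination of holes. By Corollary \ref{holes}(a), $x^\yb g\in R$. Hence the class $f\in Q$ of $x^\yb g^2=(x^\yb g)g$ satisfies $\theta_df\in J'Q$. Its coefficients are squares and its degree is $2j-1<s-1$. By Lemma \ref{diff},
\[
f\in(\theta_1^2,\dots,\theta_{d-1}^2)Q.
\]

The holes form a basis of $Q$. Define an additive map $\Psi\colon Q\to Q$ by $\Psi(ax^c)=\psi(a)x^b$ if $c=2b+\yb$ for a hole $b$, and $\Psi(ax^c)=0$ otherwise. We claim that $\Psi(x^{2e}x^c)=x^e\Psi(x^c)$ for every edge $e$ and every hole $c$. Both sides vanish unless $c=2b+\yb$ with $b\in\Lambda$ and $b+e$ a hole. In that case $b$ and $c+2e$ are holes by Corollary \ref{holes}(b) and (a), and both sides equal $x^{b+e}$.

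It follows that $\Psi(\theta_i^2Q)\subset\theta_iQ$. Also $\Psi(f)=g$, by Corollary \ref{holes}(a). Thus $g\in J'Q$, and so $u\in JR$.
\end{proof}

\begin{Example}\label{ten}
Take two triangles $a_1b_1c_1$ and $a_2b_2c_2$ and four more vertices $u,u',v,v'$. Join each of $u,u'$ to $v,v',a_1,c_1,a_2,c_2$. The two given triangles are the only disjoint chordless odd cycles with no edge between them. Using \cite[Theorem 2.2]{OH98}, one finds that $Q$ is a shift of the edge ring of these triangles together with the $4$-cycle $uvu'v'$. So $Q$ is Cohen--Macaulay of dimension $9$, and $K[\PP_G]$ is Cohen--Macaulay but not normal. A direct computation gives the $h$-vector $(1,8,17,17,8,1)$, so $K[\PP_G]$ is Gorenstein.

A special simplex \cite{Ath} is a simplex on vertices of $\PP_G$ such that each facet misses exactly one of its vertices. Here every coordinate defines a facet, so a special simplex would be a perfect matching of $G$. There is none, because deleting $u$ and $u'$ leaves four components of odd order.
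\end{Example}

\section{Nonunimodal $h$-vectors}

A \emph{numerical semigroup} is a submonoid $\Sigma$ of $\ZZ_{\ge0}$ with finite complement. It is \emph{symmetric} if there is an integer $F$ such that $x\in\Sigma$ exactly when $F-x\notin\Sigma$. By Kunz \cite{Kunz}, $K[\Sigma]$ is then Gorenstein. The first lemma is an instance of the polarization of toric ideals due to Petrovi\'c, Thoma and Vladoiu \cite{PTV}. We include a proof for the form we need.

\begin{Lemma}\label{polar}
Let $\Sigma$ be a symmetric numerical semigroup, generated by positive integers $g_1,\dots,g_e$, and put $H(t)=\sum_{x\in\Sigma}t^x$. There is a simplicial $(0,1)$-polytope, whose vertices all have the same coordinate sum, with Gorenstein toric ring and $h$-polynomial
\[
h(t)=\frac{H(t^2)\prod_{i=1}^e(1-t^{2g_i})}{(1-t)^{e-1}}.
\]
\end{Lemma}

\begin{proof}
Take disjoint sets $E_i$ with $|E_i|=2g_i$. Let $\mathcal F$ be the family of all subsets of $E=\bigcup E_i$ which contain exactly half of each $E_i$. For $\alpha\in E$, let $p_\alpha\in\{0,1\}^{\mathcal F}$ record which members of $\mathcal F$ contain $\alpha$. These are distinct vectors with coordinate sum $|\mathcal F|/2$, and they are the vertices of their convex hull $\PP$.

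By exchanging one element of a member of $\mathcal F$, we see that $\sum\lambda_\alpha p_\alpha=0$ if and only if $\lambda$ takes a constant value $\lambda_i$ on each $E_i$ and $\sum g_i\lambda_i=0$. So $\PP$ is a free sum of $e$ simplices, and is simplicial. Moreover, its toric ideal is generated by the image of the defining ideal of $K[\Sigma]$ under
\[
K[Y_1,\dots,Y_e]\to K[X_\alpha:\alpha\in E],\qquad Y_i\mapsto\prod_{\alpha\in E_i}X_\alpha.
\]
This extension is free, and it doubles degrees when $\deg Y_i=g_i$. It carries the minimal free resolution of $K[\Sigma]$, which has length $e-1$, to that of $K[\PP]$. The remaining assertions follow.
\end{proof}

The polynomial $h(t)$ is a heavily smoothed version of $(1-t^2)H(t^2)$, with one smoothing factor for each generator. We shall build $\Sigma$ with only four large generators, so that a prescribed oscillation survives. The oscillation comes from pairing a Hilbert function with its reverse, as in Stanley's Artinian example \cite[Example 4.3]{Sta}.

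Let $T=K[z_0,z_1,z_2,z_3]$. Let $I_0=T$ and $I_1,\dots,I_q$ be nonzero monomial ideals such that $I_j$ is generated in a single degree $d_j$ and $I_j:(z_0,z_1,z_2,z_3)=I_j$. Fix $m\ge3$. Put
\[
\beta(y)=\sum_{j=0}^q\dim_K(I_j)_{d_j+y},\qquad\gamma(y)=\beta''(y)-\beta''(m-y),
\]
where $\beta''(y)=\beta(y+1)-2\beta(y)+\beta(y-1)$.

\begin{Proposition}\label{signs}
There are a polytope as in Lemma \ref{polar} and indices $i_1<\dots<i_{m-1}$ such that $h_{i_y}-h_{i_y-1}$ has the sign of $\gamma(y)$ whenever $\gamma(y)\ne0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: encoding the ideals.} Choose an integer $b>\max_jd_j+m+1$, and put $\nu(z^u)=u_1+u_2b+u_3b^2$. On the monomials of any fixed degree less than $b$, the map $\nu$ is injective with values less than $b^3$. Put
\[
A=\{0,1,b,b^2\},\qquad n=6(q+1)b^3,\qquad F=2n-1,
\]
and let $c_0=0$ and $c_j=n/2+(j-1)b^3$ for $j\ge1$. For $0\le y\le m+1$, let $B_y$ be the set of all $c_j+\nu(\mu)$, where $0\le j\le q$ and $\mu$ is a monomial of degree $d_j+y$ in $I_j$.

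Then $|B_y|=\beta(y)$, $B_y\subset[0,2n/3)$, and $B_{y+1}=B_y+A$. The elements of $B_y$ less than $n/2$ are the sums of $y$ elements of $A$. Furthermore, for $y<m$,
\begin{equation}\label{escape}
x\in B_{y+1}\setminus B_y\quad\Longrightarrow\quad x+A\not\subset B_{y+1}.
\end{equation}
Indeed, let $x=c_j+\nu(\mu)\in B_{y+1}$ with $x+A\subset B_{y+1}$. Then $\mu z_i\in z_0I_j$ for every $i$. So $z_0$ divides $\mu$ and $\mu/z_0\in I_j$, which means that $x\in B_y$.

\smallskip
\emph{Step 2: the semigroup.} For $0\le y\le m$ define
\[
M_y=B_y\cup\{x\in\ZZ:x\ge n,\ F-x\notin B_{m-y}\}.
\]
These sets contain all integers $\ge2n$, and they satisfy:
\begin{enumerate}
\item[(i)] $x\in M_y$ if and only if $F-x\notin M_{m-y}$;
\item[(ii)] $M_y+M_{y'}\subset M_{y+y'}$ if $y+y'\le m$;
\item[(iii)] $M_{y+1}=M_y+A$ if $y<m$.
\end{enumerate}
Property (i) is immediate from the definition.

If (ii) fails, then by (i) there are $x\in M_y$, $x'\in M_{y'}$ and $x''\in M_{y''}$ with $y+y'+y''=m$ and $x+x'+x''=F$. Three elements of $B_m$ have sum less than $F$, so we may assume that $x''\ge n$. Then $x+x'<n$, and we may assume that $x<n/2$. So $x$ is a sum of $y$ elements of $A$, and $F-x''=x+x'\in B_{m-y''}$. This contradicts $x''\in M_{y''}$.

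In (iii), the inclusion $\supset$ follows from (ii). For the converse it suffices to consider $x\in M_{y+1}\setminus M_y$ with $x\ge n$. Then $F-x\in B_{m-y}\setminus B_{m-y-1}$. By \eqref{escape} there is $a\in A$ with $F-x+a\in B_{m-y+1}\setminus B_{m-y}$. Thus $x-a\ge n$ and $x-a\in M_y$.

Put $N=m+1$, let $W\ge2n$ be prime to $N$, and define
\[
\Sigma=\{Wy+Nx:0\le y\le m,\ x\in M_y\}.
\]
This set is closed under addition. When $y+y'\le m$ we use (ii). Otherwise we write the sum as $W(y+y'-N)+N(W+x+x')$. Every integer is uniquely of the form $Wy+Nx$ with $0\le y\le m$, so (i) shows that $\Sigma$ is symmetric about $Wm+NF$. By (iii), $\Sigma$ is generated by the four numbers $W+Na$ with $a\in A$, together with the numbers $Ng$ with
\[
g\in\Gamma=\{g\in M_0:0<g<3n\}.
\]
Here we use that $n\in M_0$. The set $\Gamma$ does not depend on $W$.

\smallskip
\emph{Step 3: the $h$-vector.} Apply Lemma \ref{polar} to these generators and let $W\to\infty$. Put $X=t^{2W}$ and
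\[
P(t)=\prod_{g\in\Gamma}\frac{1-t^{2Ng}}{1-t},\qquad
E_y(t)=\sum_{x\in B_y}t^{2Nx}-\sum_{x\in B_{m-y}}t^{2N(F-x)}.
\]
Then $P(1)>0$, $E_y(1)=\beta(y)-\beta(m-y)$, and
\[
(1-t)h(t)=\Bigl(\frac{1-X^N}{1-X}\cdot\frac{t^{2Nn}}{1-t^{2N}}+\sum_{y=0}^mX^yE_y(t)\Bigr)\frac{P(t)}{(1-t)^2}\prod_{a\in A}(1-Xt^{2Na}).
\]
The first term in the parentheses contributes
\[
(1-X^N)\,t^{2Nn}\cdot\frac{(1-t)P(t)}{1-t^{2N}}\cdot\prod_{a\in A\setminus\{0\}}\frac{1-Xt^{2Na}}{1-t}.
\]
Each fraction here is a polynomial, the first because $n\in\Gamma$. So there is a constant $c$, independent of $W$, such that this contribution vanishes in all degrees $i$ with $6W+c\le i<2NW$. Put $i_y=2W(y+2)+c$ for $1\le y\le m-2$, and $i_{m-1}=2NW-1$. For large $W$ these degrees lie in that range, and $i_y=2W(y+2)+O(1)$ for every $y$.

The second term contributes $U(X,t)/(1-t)^2$, where $U(X,t)=\sum_kX^kU_k(t)$ is a polynomial independent of $W$, with
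\[
U(X,1)=P(1)(1-X)^4\sum_{y=0}^mE_y(1)X^y.
\]
The coefficient of $t^i$ in $X^kU_k(t)/(1-t)^2$ is $U_k(1)\max(i-2Wk,0)+O(1)$. Hence
\[
h_{i_y}-h_{i_y-1}=2W\sum_kU_k(1)\max(y+2-k,0)+O(1).
\]
The last sum is the coefficient of $X^{y+1}$ in $U(X,1)/(1-X)^2$. It equals
\[
P(1)\bigl(E_{y+1}(1)-2E_y(1)+E_{y-1}(1)\bigr)=P(1)\gamma(y).
\]
So every sufficiently large $W$ prime to $N$ works.
\end{proof}

\begin{Theorem}\label{counter}
For every $q\ge2$ there is a simplicial $(0,1)$-polytope $\PP$ such that $K[\PP]$ is Gorenstein for every field $K$, and the sequence of differences $h_i-h_{i-1}$ of its $h$-vector changes sign at least $2q-1$ times. In particular, the $h$-vector is not unimodal. For every sufficiently large $k$, one can choose $\PP$ so that all its vertices have coordinate sum $k$.
\end{Theorem}

\begin{proof}
For $1\le j\le q$ put $p_j=16^j$, $r_j=4^{2q-j}$ and
\[
I_j=(z_0^{p_j},z_1^{p_j})^{r_j}\cap(z_2^{p_j},z_3^{p_j})^{r_j}.
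\]
This ideal is generated in degree $d_j=2p_jr_j$. It satisfies the colon condition, because $z_2$ is a nonzerodivisor modulo the first ideal and $z_0$ is one modulo the second. Its Hilbert series is $t^{d_j}(1+r_j(1-t^{p_j}))^2/(1-t)^4$. Hence, with $x=y+2$,
\[
\beta''(y)=(q+1)x+\sum_{j=1}^q\bigl(2r_j\min(x,p_j)+r_j^2\tau_j(x)\bigr),
\]
where $\tau_j(x)=\max(0,\min(x,2p_j-x))$.

Put $L=16^{2q}=p_jr_j^2$ and $m=\lfloor L/(2q+2)\rfloor$. For $1\le y\le2p_q-2$ we have
\[
L/4\le(q+1)(m-2y)\le L/2,
\]
since $(q+1)(2y+1)\le4(q+1)16^q\le L/4$. In particular $m-y+2\ge2p_q$, and so
\[
\gamma(y)=\sum_jr_j^2\tau_j(x)-\sum_j2r_j\max(p_j-x,0)-(q+1)(m-2y).
\]
The second sum lies between $0$ and $2\sum_jp_jr_j\le L/6$. At $x=p_j$ the first sum is at least $L$, so $\gamma(y)>0$. At $x=2p_j$ it is at most $2p_j\sum_{i>j}r_i^2<2L/15$, so $\gamma(y)<0$.

Since $p_1<2p_1<\dots<p_q<2p_q$, Proposition \ref{signs} gives the required sign changes. The construction does not depend on $K$. Appending coordinates equal to $1$ raises the coordinate sum without changing the toric ring.
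\end{proof}

We close with the simplest case of the construction.

\begin{Example}
In Proposition \ref{signs} take $q=0$ and $m=3$, with $b=5$ and $n=750$. Then $\beta(y)=\binom{y+3}{3}$, so the numbers $E_y(1)$ are $-19,-6,6,19$. Their differences $13,12,13$ are the middle terms of Stanley's sequence $(1,13,12,13,1)$, and we get $\gamma(1)=-1$ and $\gamma(2)=1$. For every large odd $W$ we obtain a $(0,1)$-polytope with Gorenstein toric ring whose $h$-vector falls near the index $6W$ and rises again near $8W$.
\end{Example}

\end{document}
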